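\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\R{{\mathbb R}}
\newcommand\Ham{\mathsf{H}}
\newcommand\grad{\operatorname{grad}}
\newcommand\supp{\operatorname{supp}}
\newcommand\Lb{\underline{L}}

\begin{document}

\title{Pseudo-Riemannian manifolds without Yang--Mills fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the existence of Yang--Mills connections over pseudo-Riemannian manifolds when no symmetry is imposed, and show that it can fail completely. Every closed manifold of dimension at least 4 which admits a Lorentzian metric has a nonempty open set of such metrics whose generic member carries no non-flat Yang--Mills connection, on any principal bundle and for any compact structure group. This follows from a result valid in all indefinite signatures: among metrics without bounded null geodesics, those carrying a non-flat Yang--Mills connection form a meagre set. In dimension 4 a direct construction removes the compactness of the base. In particular, there is a Lorentzian metric on $\R^4$ for which every solution of the source-free Maxwell or Yang--Mills equations has zero field strength. Finally, in each dimension at least 4 we give a closed locally homogeneous Lorentzian manifold for which non-existence persists under all $C^1$-small changes of the metric.
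\end{abstract}

\maketitle

\section{Introduction}

Many of the known solutions of the Yang--Mills equations owe their discovery to a symmetry group. Over a Riemannian symmetric space the canonical connection is a solution \cite{HTS}, and the first non-minimal $SU(2)$ solutions on $S^4$ were found among connections invariant under a circle \cite{SSU} or under $SO(3)$ \cite{SS}. The method is not tied to a definite metric. In \cite{The}, The applied it to the 4-dimensional non-reductive pseudo-Riemannian homogeneous spaces of Fels \& Renner \cite{FR}. He determined which homogeneous principal bundles over them carry invariant connections, and found that on the nontrivial ones all such connections are Yang--Mills.

Behind these constructions lies a more basic question: {\em which principal bundles over a given manifold $(M,g)$ carry a Yang--Mills connection?} For closed Riemannian manifolds there are general existence theorems which need no symmetry. Hodge theory treats all circle bundles, every bundle with compact structure group over a surface has a solution \cite{AB}, and in dimension 4 there are Taubes' instantons of large charge \cite{Taubes}. On globally hyperbolic Lorentzian 4-manifolds, the Cauchy problem supplies solutions in abundance \cite{CS}.

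Much less is known about other indefinite metrics, which include all those on closed manifolds. Friedman \& Morris \cite{FM} and Bachelot \cite{Bachelot} solved the scalar wave equation on certain spacetimes with closed timelike curves. Friedman's survey \cite{Friedman} describes how such curves can prevent given data from extending to a solution, and notes how little is understood for interacting fields. Colin de Verdi\`ere \& Le Bihan \cite{CL} related incomplete null geodesics on Lorentzian surfaces to the failure of essential self-adjointness. These works concern linear equations on particular classes of spaces. We know of no earlier theorem which excludes all non-flat Yang--Mills fields on a manifold of arbitrary topology.

We show here that in Lorentzian signature the existence question has the most negative answer possible. A connected manifold admits a Lorentzian metric iff it is non-compact or has Euler characteristic zero. All manifolds below are connected, all metrics and connections are smooth, and a Lie group is called {\em linear} if it has a faithful finite-dimensional representation. Compact groups are linear. The main result combines Theorems \ref{closed-thm}, \ref{four-thm} and \ref{stable-thm}.

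\begin{theorem}\label{main}
\begin{enumerate}
\item Let $M$ be closed, with $\dim M\geq4$ and $\chi(M)=0$. Each homotopy class of time-oriented Lorentzian metrics on $M$ contains a nonempty $C^1$-open set $\mathcal U$ with the following property. For all $g$ in a $C^\infty$-residual subset of $\mathcal U$, every Yang--Mills connection over $(M,g)$ with linear structure group is flat.
\item Every 4-manifold, compact or not, which admits a Lorentzian metric admits one for which every Yang--Mills connection with compact structure group is flat.
\item For every $n\geq4$ there is a closed locally homogeneous Lorentzian $n$-manifold $(M,g_0)$ such that, for {\em all} $g$ in a $C^1$-neighbourhood of $g_0$, every Yang--Mills connection with compact structure group is flat.
\end{enumerate}
\end{theorem}

In each case a single metric works for all groups and all bundles at once. For such a metric, a bundle has a Yang--Mills connection iff it has a flat one. No non-torsion class in $H^2(M;\mathbb Z)$ has a closed and coclosed representative when $M$ is closed, and on a closed oriented 4-manifold no $SU(2)$-bundle with $c_2\neq0$ has a solution. Part (2) assumes no decay, no bound on the energy and no boundary condition. It applies to $\R^4$, and to the manifold $(\R^2\setminus0)\times\R^2$ underlying the explicit solutions of \cite{The}.

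Part (1) comes from a criterion which is independent of the signature (Theorem \ref{generic-thm}). Call a metric on a closed manifold {\em escaping} if none of its maximal null geodesics has bounded velocity. This is an open condition, and we prove that a generic escaping metric carries no non-flat Yang--Mills connection. The reason is that the equations, although formally determined, behave for such metrics like an overdetermined system. Their smooth solutions are controlled by finitely many parameters, while infinitely many variations of the metric are obstructed. Escaping metrics exist in every indefinite signature in dimensions $n\geq3$ (Example \ref{sol}).

Several of the tools are borrowed. Our a priori estimate is a positive commutator argument of the kind used at radial sets \cite{Vasy}, organized around a global escape function as in Colin de Verdi\`ere \cite{CdV}. The construction of that function follows an idea of Lewowicz \cite{Lewowicz}, and the link between transversality and unbounded covectors goes back to Ma\~n\'e \cite{Mane}. The category argument is in the spirit of Henry's transversality theorem for semi-Fredholm maps \cite{Henry}. We prove the versions we need, since our equations lose a derivative. The topological input is Asimov's work on round handles \cite{As1,As2}.

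\section{Gauge theory on closed pseudo-Riemannian manifolds}
\label{generic}

In this section $M$ is closed, $n=\dim M\geq3$, and $g$ is a metric of indefinite signature. Lengths $|\cdot|$ of covectors and Sobolev norms $\|\cdot\|_s$ are taken with respect to auxiliary positive-definite metrics. We write
\begin{align*}
p(x,\xi)=g^{-1}(\xi,\xi),\qquad \Sigma=\{p=0\}\subset T^*M\setminus0,
\end{align*}
and let $\Ham_p$ be the Hamiltonian vector field of $p$. Its orbits in $\Sigma$ are the null geodesics, lifted to $T^*M$.

\subsection{Null geodesics and escape functions}

\begin{definition}
The metric $g$ is {\em escaping} if $|\xi|$ is unbounded on every orbit of $\Ham_p$ in $\Sigma$. An {\em escape function} is a smooth real function $q$ on $T^*M\setminus0$, positively homogeneous of degree 1, with $\Ham_pq>0$ on $\Sigma$.
\end{definition}

\begin{lemma}\label{lyap}
Let $\Gamma$ be a closed conic submanifold of $T^*M\setminus0$ and $Y$ a dilation-invariant vector field on $\Gamma$. Then $|\xi|$ is unbounded on every orbit of $Y$ iff there is a smooth function $q$ on $\Gamma$, positively homogeneous of degree 1, with $Yq>0$.
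\end{lemma}

\begin{proof}
The flow $\Phi_t$ of $Y$ is complete since $\Gamma/\R_+$ is compact. Suppose all orbits are unbounded. By compactness there is $T$ such that $\max_{|t|\leq T}|\Phi_t\xi|\geq2|\xi|$ for all $\xi$. Hence $m_k=\max_{|t|\leq kT}|\Phi_t\xi|$ satisfies $m_k\geq2m_{k-1}$. It follows that $m_k\geq2^k|\xi|$, and that this maximum is attained at a time with $|t|>(k-1)T$. Lengths change by a bounded factor in time $T$. So for $\tau=kT$, with $k$ large and independent of $\xi$, we have $|\Phi_\tau\xi|+|\Phi_{-\tau}\xi|>2|\xi|$. Now take
\begin{align*}
q(\xi)=\int_0^\tau\bigl(|\Phi_t\xi|-|\Phi_{-t}\xi|\bigr)\,dt,\qquad
Yq=|\Phi_\tau\xi|+|\Phi_{-\tau}\xi|-2|\xi|>0 .
\end{align*}

Conversely, given $q$ we have $Yq\geq c|\xi|$ and $\bigl|Y|\xi|\bigr|\leq C|\xi|$. Along a bounded orbit $q$ is bounded, so $\int|\xi|\,dt<\infty$, and therefore $|\xi|\to0$ as $t\to\pm\infty$. The strictly increasing function $q$ would then tend to zero at both ends.
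\end{proof}

Taking $Y=|\xi|^{-1}\Ham_p$ on $\Sigma$, we see that $g$ is escaping iff it has an escape function. Since $\Ham_pq$ involves only the 1-jet of $g$, the escaping metrics form a $C^1$-open set.

\begin{lemma}\label{cross}
If $g$ is escaping, then the points of $\Sigma$ at which some escape function vanishes are dense in $\Sigma$.
\end{lemma}

\begin{proof}
Fix an escape function $q$. Its composition with any time-$t$ map of $|\xi|^{-1}\Ham_p$ on $\Sigma$ extends to another escape function. So it is enough to show that the orbits which meet $\{q=0\}$ are dense.

If not, there is a relatively compact open set $O\subset\Sigma$ on whose orbits $q$ has a fixed sign. After reversing the signs of $\Ham_p$ and $q$ if necessary, this sign is positive. We have $\Ham_pq\geq c|\xi|^2$ and $\bigl|\Ham_p|\xi|\bigr|\leq C|\xi|^2$. Thus $\int|\xi|^2dt$, and with it $|\xi|$, is uniformly bounded on the backward $\Ham_p$-orbits from $O$. These orbits therefore exist for all negative times and stay in a set $\Sigma\cap\{|\xi|\leq R\}$.

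This set has finite Liouville measure $dx\,d\xi/dp$, because that measure is homogeneous of degree $n-2>0$. The flow preserves the measure, so by Poincar\'e recurrence almost every point of $O$ is recurrent. This contradicts the strict monotonicity of $q$.
\end{proof}

\subsection{An estimate for the wave operator}

We use the standard calculus of pseudodifferential operators and G\aa rding's inequality \cite{Hormander}. The first term on the right of \eqref{fine} is the essential point: a source concentrated near $\{q=0\}$ produces only a small solution.

\begin{prop}\label{estimate}
Let $\Box$ be a second order differential operator on a Hermitian vector bundle, with principal symbol $p\cdot Id$. Let $q$ be an escape function and $Q$ a first order pseudodifferential operator with principal symbol $q\cdot Id$. For all sufficiently large integers $s$ and all smooth sections $u$,
\begin{align}
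\|u\|_s&\leq C_s\bigl(\|Q\Box u\|_{s-2}+\|\Box u\|_{s-2}+\|u\|_{s-1}\bigr),\label{fine}\\
\|u\|_s&\leq C_s\bigl(\|\Box u\|_{s-1}+\|u\|_{s-1}\bigr).\label{rough}
\end{align}
For each such $s$, the estimates hold uniformly for all operators with real scalar principal symbol whose coefficients are sufficiently $C^\infty$-close to those of $\Box$.
\end{prop}

\begin{proof}
Let $B$ be formally self-adjoint with scalar principal symbol
\begin{align*}
b=q^{2s-1}+\varepsilon q|\xi|^{2s-2}.
\end{align*}
The operator $i(\Box^*B-B\Box)=i[\Box,B]+i(\Box^*-\Box)B$ has order $2s$ and principal symbol $\Ham_pb+br$. Here $r$ is a Hermitian matrix symbol of degree 1 which does not depend on $s$. On $\Sigma\cap\{|\xi|=1\}$ we have
\begin{align*}
\Ham_pb+br\;\geq\;q^{2s-2}\bigl((2s-1)c-C\bigr)+\varepsilon\bigl(c-C'_s|q|\bigr),
\end{align*}
with $c>0$ and $C$ independent of $s$ and $\varepsilon$. Take $s$ with $(2s-1)c>C$. The second term is positive where $|q|<c/C_s'$, and for small $\varepsilon>0$ it is dominated by the first term elsewhere. Thus $\Ham_pb+br$ is positive-definite on $\Sigma$. For a large constant $\Lambda$, the symbol $\Ham_pb+br+\Lambda p^2|\xi|^{2s-4}$ is then positive-definite on all of $T^*M\setminus0$. G\aa rding's inequality gives
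\begin{align*}
\|u\|_s^2\leq C\bigl(|(\Box u,Bu)|+\|\Box u\|_{s-2}^2+\|u\|_{s-1}^2\bigr).
\end{align*}
Since $q$ divides $b$, we can write $B=Q^*B_1+B_2$ with $B_1,B_2$ of order $2s-2$. Hence $|(\Box u,Bu)|\leq C(\|Q\Box u\|_{s-2}+\|\Box u\|_{s-2})\|u\|_s$. This proves \eqref{fine}, and \eqref{rough} follows.

For a nearby operator we keep the same $B$. As the principal symbols are real and scalar, the operator to which G\aa rding's inequality was applied changes by a small amount in the norm of maps $H^s\to H^{-s}$. The change can therefore be absorbed.
\end{proof}

\subsection{The linearized Yang--Mills equations}

A connection $\omega$ with curvature $F_\omega$ is {\em Yang--Mills} if $\delta_\omega^gF_\omega=0$, where $\delta^g_\omega$ is the covariant codifferential. A faithful representation of the structure group carries Yang--Mills connections to Yang--Mills connections, and non-flat ones to non-flat ones. So we may work with linear connections on a real vector bundle $E$, and with $End(E)$-valued forms. We call $(g,\omega)$ a {\em Yang--Mills pair}.

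Until the end of Section \ref{obstruct}, fix a Yang--Mills pair $(g_0,\omega_0)$ with $g_0$ escaping and $F=F_{\omega_0}\not\equiv0$. Write $d=d_{\omega_0}$, $\delta=\delta^{g_0}_{\omega_0}$ and $\Box=d\delta+\delta d$. The objects $p$ and $\Sigma$, and the raising of indices, refer to $g_0$. Let $D$ be the adjoint of $d:\Omega^0\to\Omega^1$ for the auxiliary positive-definite metrics. Then $(d,D)$ has injective symbol on 1-forms.

Every $\omega$ close to $\omega_0$ is gauge equivalent to a connection $\tilde\omega$ in the {\em slice} $D(\tilde\omega-\omega_0)=0$, and $\tilde\omega\to\omega_0$ in $C^\infty$ as $\omega\to\omega_0$ in $C^\infty$. This is the usual Coulomb gauge (see \cite[\S2.3]{DK}). One solves $D(u^{-1}du+u^{-1}(\omega-\omega_0)u)=0$ for $u-1\perp\ker d$ by the implicit function theorem, and then applies elliptic regularity. The linearization $Dd$ is invertible on $(\ker d)^\perp$ whether or not $\omega_0$ preserves a fibre metric.

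For a variation $h$ of the metric, put
\begin{align*}
(h\cdot F)_{ij}=h_i{}^kF_{kj}+h_j{}^kF_{ik}-\tfrac12h_k{}^kF_{ij}.
\end{align*}
The variation of $\sqrt{|\det g|}\,g^{ik}g^{jl}F_{kl}$ is $-\sqrt{|\det g_0|}\,(h\cdot F)^{ij}$. Since $\delta F=0$, the linearized equations for a variation $(h,a)$ of $(g_0,\omega_0)$ within the slice are
\begin{align}
\delta da+Za=\delta(h\cdot F),\qquad Da=0,\label{lin}
\end{align}
where $Z$ has order zero. As $d^2a=[F\wedge a]$, the 2-form $f=da$ satisfies
\begin{align}
\Box f=d\delta(h\cdot F)+Ra,\label{wave}
\end{align}
with $R$ a differential operator of order one.

\begin{lemma}\label{point}
There are a point $(x_0,\xi_0)\in\Sigma$, an escape function $q$ and a symmetric tensor field $h_0$ such that $q(x_0,\xi_0)=0$ and $\xi_0\wedge\iota_{\xi_0}(h_0\cdot F)\neq0$.
\end{lemma}

\begin{proof}
Suppose $\xi\wedge\iota_\xi F=0$ for all null $\xi$ at a point $x$. Then each null vector is an eigenvector of each component of $F$, viewed as a skew endomorphism of $T_xM$. Non-orthogonal eigenvectors have opposite eigenvalues. As $n\geq3$, each null vector belongs to a triple of pairwise non-orthogonal null vectors, so all these eigenvalues vanish and $F_x=0$.

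Hence the open subset of $\Sigma$ where $\xi\wedge\iota_\xi F\neq0$ is nonempty. Choose $(x_0,\xi_0)$ in it and $q$ by Lemma \ref{cross}. There is a vector $e\perp\xi_0$ with $F(\xi_0,e)\neq0$, and since $n\geq3$ we can take it non-null. If $h_0=e^\flat\otimes e^\flat$ at $x_0$, then $(h_0\cdot F)(\xi_0,e)=\frac12g_0(e,e)F(\xi_0,e)\neq0$.
\end{proof}

Fix these data, and fix an integer $s$ such that Proposition \ref{estimate} applies to $\Box$ and $q$ for all integers $l\geq s$.

\begin{lemma}\label{apriori}
There is a finite-rank linear map $\pi$ on 1-forms, continuous on $L^2$, such that for every integer $l\geq s$ the inequality
\begin{align}
\|a\|_{l+1}\leq C_l\bigl(\|h\|_{l+1}+|\pi a|\bigr)\label{ap}
\end{align}
holds in each of the following cases:
\begin{enumerate}
\item $(h,a)$ is a smooth solution of \eqref{lin};
\item $(h,a)=(g'-g,\omega'-\omega)$ for two Yang--Mills pairs in the slice which lie in a sufficiently small $C^\infty$-neighbourhood of $(g_0,\omega_0)$, depending on $l$.
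\end{enumerate}
\end{lemma}

\begin{proof}
In case (2) let $f=F_{\omega'}-F_\omega$. The Bianchi identity and the field equations give
\begin{align*}
d_\omega f=-[a\wedge F_{\omega'}],\qquad
\delta^g_\omega f=(\delta_\omega^g-\delta^{g'}_{\omega'})F_{\omega'} .
\end{align*}
The right sides are linear expressions in $a$, $h$ and $\partial h$, with coefficients which stay bounded with their derivatives. Therefore
\begin{align*}
\|(d_\omega\delta^g_\omega+\delta^g_\omega d_\omega)f\|_{l-1}\leq C(\|h\|_{l+1}+\|a\|_l).
\end{align*}
In case (1) the same bound holds for $\Box f$, with $f=da$, by \eqref{wave}. In both cases $f-da$ is of order zero in $a$, and $Da=0$. The uniform estimate \eqref{rough} and the elliptic estimate for $(d,D)$ now yield
\begin{align*}
\|a\|_{l+1}\leq C(\|f\|_l+\|a\|_l)\leq C(\|h\|_{l+1}+\|a\|_l).
\end{align*}
By interpolation we may replace $\|a\|_l$ by $\|a\|_0$.

Let $\pi$ be the projection onto the first $N$ eigenforms of an auxiliary Laplacian. Then $\|a\|_0\leq\varepsilon_N\|a\|_{s+1}+|\pi a|$, with $\varepsilon_N\to0$. For $N$ large this proves \eqref{ap} when $l=s$. That case bounds $\|a\|_0$, and the general case follows.
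\end{proof}

\subsection{Obstructed variations of the metric}\label{obstruct}

Let $\mathcal H$ be the space of smooth symmetric tensors $h$ for which \eqref{lin} has a smooth solution $a$ with $\pi a=0$.

\begin{prop}\label{codim}
$\mathcal H$ has infinite codimension in the space of smooth symmetric tensors.
\end{prop}

\begin{proof}
Suppose the codimension is finite, and complexify all spaces. By \eqref{ap}, the solution $a$ is determined by $h\in\mathcal H$, and $h\mapsto a$ is linear and bounded for the $H^{s+1}$ norms. The closure of $\mathcal H$ in $H^{s+1}$ has finite codimension.

Near $x_0$ choose a real solution $\psi$ of the eikonal equation $p(x,d\psi)=0$ with $d\psi(x_0)=\xi_0$. Choose coordinates $x=(t,z)$ centred at $x_0$ in which $\grad\psi=\partial_t$. Put $\sigma=d\psi\wedge\iota_{d\psi}(h_0\cdot F)$, so that $\sigma(x_0)\neq0$. Let $\chi\geq0$ be a nonzero bump function supported in the unit ball, let $\chi_\rho(x)=\chi(x/\rho)$ for small $\rho>0$, and set
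\begin{align*}
h_\lambda=\lambda^{-s-1}e^{i\lambda\psi}\chi_\rho h_0 .
\end{align*}
Limits below are taken as $\lambda\to\infty$ with $\rho$ fixed, and constants do not depend on $\rho$. Since $d\psi\neq0$, we have $\limsup\lambda^{-k}\|e^{i\lambda\psi}w\|_k\leq C\|w\|_0$ for each integer $k$ and each smooth $w$ supported in the chart.

{\em Step 1: an upper bound.} The tensors $h_\lambda$ are bounded in $H^{s+1}$ and tend weakly to zero. Their distance from the closure of $\mathcal H$ therefore tends to zero, so there are $\tilde h_\lambda\in\mathcal H$ with $\|\tilde h_\lambda-h_\lambda\|_{s+1}\to0$. The corresponding solutions $a_\lambda$ tend to zero weakly in $H^{s+1}$, hence strongly in $H^s$. For $f_\lambda=da_\lambda$ we get $\|f_\lambda\|_{s-1}\to0$, and by \eqref{wave},
\begin{align}
\Box f_\lambda=\lambda^{1-s}e^{i\lambda\psi}\chi_\rho\sigma+r_\lambda,\qquad\|r_\lambda\|_{s-1}\to0 .\label{source}
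\end{align}
In particular $\|\Box f_\lambda\|_{s-2}\to0$. To leading order in $\lambda$, the operator $Q$ multiplies the first term of \eqref{source} by $\lambda q(x,d\psi)$. Since $q(x_0,\xi_0)=0$, we have $|q(x,d\psi)|\leq C\rho$ on $\supp\chi_\rho$. Thus \eqref{fine} gives
\begin{align}
\limsup\|f_\lambda\|_s\leq C\rho\,\|\chi_\rho\|_0\leq C\rho^{1+n/2}.\label{upper}
\end{align}

{\em Step 2: a lower bound.} By the eikonal equation, there is a smooth matrix function $S$ such that
\begin{align*}
\Box^*(e^{i\lambda\psi}w)=e^{i\lambda\psi}\bigl(-2i\lambda(\partial_tw+Sw)+\Box^*w\bigr).
\end{align*}
Solve $\partial_tw_0+Sw_0=0$ near $x_0$ with $w_0(x_0)=\sigma(x_0)$. Let $\beta(t)$ be a fixed cutoff, with small support, equal to 1 near $t=0$. Let $\kappa(z)$ be a cutoff equal to 1 on the unit ball. Put
\begin{align*}
w=\beta(t)\kappa(z/\rho)w_0,\qquad v_\lambda=\lambda^{s-1}e^{i\lambda\psi}w .
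\end{align*}
Then $\partial_tw+Sw=\beta'(t)\kappa(z/\rho)w_0$, and so $\limsup\|\Box^*v_\lambda\|_{-s}\leq C\rho^{(n-1)/2}$. The $v_\lambda$ are bounded in $H^{1-s}$, so by \eqref{source},
\begin{align*}
\lim|(\Box f_\lambda,v_\lambda)|=\Bigl|\int\chi_\rho\langle\sigma,w\rangle\Bigr|\geq c\rho^n
\end{align*}
for small $\rho$. On the other hand, $|(\Box f_\lambda,v_\lambda)|\leq C\|f_\lambda\|_s\|\Box^*v_\lambda\|_{-s}$. Together with \eqref{upper}, this gives $c\rho^n\leq C\rho^{n+1/2}$, which is false for small $\rho$.
\end{proof}

\subsection{Generic non-existence}

The escaping metrics of a given signature form an open subset of a Fr\'echet space, and hence a Baire space.

\begin{theorem}\label{generic-thm}
Let $M$ be closed, of dimension $n\geq3$, and fix an indefinite signature. For all $g$ in a $C^\infty$-residual subset of the escaping metrics, every Yang--Mills connection over $(M,g)$ with linear structure group is flat.
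\end{theorem}

\begin{proof}
There are only countably many isomorphism classes of vector bundles over $M$, so we may fix $E$. The space of non-flat Yang--Mills pairs on $E$ with escaping metric is second countable. It therefore suffices to show that each such pair $(g_0,\omega_0)$ has a neighbourhood in this space whose projection to the metrics is nowhere dense.

Suppose this fails. After passing to the slice, we obtain sets $\mathcal N_i$ of Yang--Mills pairs in the slice which shrink to $(g_0,\omega_0)$ in $C^\infty$, and whose projections are each dense in some nonempty open set of metrics. Let $N$ be the rank of $\pi$. We may assume $|\pi(\omega-\omega_0)|\leq1$ on $\mathcal N_i$. By Proposition \ref{codim} there is a normed space $\mathcal E$ of smooth symmetric tensors with $\dim\mathcal E=N+1$ and $\mathcal E\cap\mathcal H=0$. For each $i$, the closure of the projection of $\mathcal N_i$ contains a set $\{\bar g_i+e:e\in\mathcal E,\ |e|\leq\rho_i\}$ with $\rho_i>0$.

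For small $\eta>0$, the ball $|e|\leq\rho_i$ contains at least $c(\rho_i/\eta)^{N+1}$ points at mutual distance at least $\eta$. To each such point $e$ assign a pair $(g,\omega)\in\mathcal N_i$ with $\|g-\bar g_i-e\|_i\leq\eta/i$. The unit ball in the range of $\pi$ is covered by $C(i/\eta)^N$ sets of diameter $\eta/i$. If $\eta$ is small enough, two of the chosen pairs therefore have values of $\pi(\omega-\omega_0)$ in the same set. Let $(h_i,a_i)$ be the difference of these pairs, $e_i$ the difference of the corresponding points of $\mathcal E$, and $\varepsilon_i=|e_i|\geq\eta$. Then
\begin{align*}
\|h_i-e_i\|_i\leq2\varepsilon_i/i,\qquad|\pi a_i|\leq\varepsilon_i/i .
\end{align*}

Along a subsequence, $h_i/\varepsilon_i$ converges in $C^\infty$ to a unit vector $e\in\mathcal E$. By Lemma \ref{apriori}(2), $a_i/\varepsilon_i$ is bounded in every Sobolev norm. A further subsequence converges in $C^\infty$ to some $a$, with $Da=0$ and $\pi a=0$. Subtract the field equations of the two pairs, divide by $\varepsilon_i$, and pass to the limit. This shows that $(e,a)$ solves \eqref{lin}. Thus $e\in\mathcal E\cap\mathcal H$, a contradiction.
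\end{proof}

\section{Lorentzian metrics without bounded null geodesics}

To apply Theorem \ref{generic-thm} we need escaping metrics on an arbitrary manifold. We obtain them by narrowing the light cones around a suitable flow.

A non-singular vector field on a closed manifold is {\em Morse--Smale} if its nonwandering set consists of finitely many hyperbolic closed orbits whose stable and unstable manifolds meet transversally. Asimov \cite{As2} proved that in dimension at least 4, every non-singular vector field is homotopic through non-singular fields to a Morse--Smale one.

\begin{prop}\label{narrow}
Let $V$ be a non-singular Morse--Smale vector field on a closed manifold $M$. For all small $c>0$, the formula
\begin{align*}
p_c(x,\xi)=-\xi(V)^2+c^2|\xi|^2
\end{align*}
defines an escaping Lorentzian metric for which $V$ is timelike.
\end{prop}

\begin{proof}
For $c<\min|V|$ the form $p_c$ is Lorentzian. It is positive-definite on the annihilator of $V$, so $V$ is timelike.

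Let $v(x,\xi)=\xi(V)$. The flow of $\Ham_v$ is the cotangent lift of the flow of $V$, and it preserves $\Gamma=\{v=0\}\setminus0$. Suppose that $\xi\in\Gamma$, based at $x$, has a bounded orbit. The point $x$ lies on the stable manifold of one closed orbit and on the unstable manifold of another (possibly the same). By transversality, $T_xM$ is spanned by $V$, by vectors which tend to zero under the forward flow, and by vectors which tend to zero under the backward flow. The pairing of covectors with vectors is invariant under the flow. So $\xi$ annihilates all three kinds of vectors, which is impossible since $\xi\neq0$.

Lemma \ref{lyap} now gives a function $q_0$ of degree 1 with $\Ham_vq_0>0$ on $\Gamma$. Extend it homogeneously. Then $\Ham_vq_0\geq c_0|\xi|$ on a conic neighbourhood of $\Gamma$, for some $c_0>0$. For small $c$, this neighbourhood contains the two disjoint sheets $\Sigma^\pm=\{v=\pm c|\xi|\}$ of the null cone. On them,
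\begin{align*}
\Ham_{p_c}q_0=-2v\,\Ham_vq_0+O(c^2|\xi|^2)=\mp2c|\xi|\,\Ham_vq_0+O(c^2|\xi|^2).
\end{align*}
Hence, for small $c$, any homogeneous function equal to $\mp q_0$ on $\Sigma^\pm$ is an escape function.
\end{proof}

The homotopy class of a time-oriented Lorentzian metric is determined by that of a future timelike vector field. Asimov's theorem and Proposition \ref{narrow} therefore put an escaping metric in each class. Combining this with Theorem \ref{generic-thm}, we have proved:

\begin{theorem}\label{closed-thm}
Let $M$ be closed, with $\dim M\geq4$ and $\chi(M)=0$. In each homotopy class of time-oriented Lorentzian metrics, the escaping metrics form a nonempty $C^1$-open set. For a $C^\infty$-generic member of this set, every Yang--Mills connection with linear structure group is flat.
\end{theorem}

\section{Lorentzian manifolds of dimension 4}

In dimension 4 the stress-energy tensor is trace-free. This allows a direct construction, which needs neither genericity nor compactness of $M$.

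\subsection{The stress-energy tensor}

Let the structure group be compact, with an $Ad$-invariant inner product on its Lie algebra. The tensor
\begin{align}
T_{ij}=\langle F_{ik},F_j{}^k\rangle-\tfrac14g_{ij}\langle F_{kl},F^{kl}\rangle\label{stress}
\end{align}
of a Yang--Mills connection is divergence-free. In signature $(-+++)$ it is trace-free and satisfies $T(X,Y)\geq0$ for future causal $X,Y$. If $X,Y$ are future timelike, then $T(X,Y)>0$ wherever $F\neq0$. For a vector field $X$ put
\begin{align*}
K_X=T^{ij}\nabla_iX_j=\nabla_i(T^{ij}X_j),\qquad\text{so that}\quad K_{fX}=fK_X+T(\grad f,X).
\end{align*}

Fix a future timelike field $V$. Let $\Omega$ be a compact domain, possibly with corners. We call a boundary face an {\em exit} if its outward conormal $\nu$ is causal and $\nu(V)>0$. We call $\Omega$ {\em admissible} if each face is either an exit or a face on which $T=0$. On an exit $-\nu^\sharp$ is future causal, so the divergence theorem gives
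\begin{align}
\int_\Omega K_X\leq0\qquad\text{for $\Omega$ admissible and $X$ future causal or zero at each point.}\label{flux}
\end{align}
The next lemma is a form of the conservation theorem of \cite[\S4.3]{HE}.

\begin{lemma}\label{propagate}
Let $\Omega$ be admissible, $\varphi\in C^\infty(\Omega)$ and $c\in\R$. Suppose that $d\varphi$ is timelike and $V\varphi>0$ on $\supp(T|_\Omega)\cap\{\varphi\leq c\}$. Then $T=0$ on $\{\varphi<c\}$.
\end{lemma}

\begin{proof}
For $X=(c-\varphi)_+^mV$ with $m\geq2$, we have
\begin{align*}
K_X=(c-\varphi)_+^{m-1}\bigl(m\,T(-\grad\varphi,V)+(c-\varphi)K_V\bigr).
\end{align*}
On the compact set in the statement, $-\grad\varphi$ is future timelike. Thus $T(-\grad\varphi,V)\geq c_0T(V,V)$ and $|K_V|\leq CT(V,V)$ there, with $c_0>0$. For large $m$ we get $K_X\geq(c-\varphi)_+^{m-1}T(V,V)$, and \eqref{flux} applies.
\end{proof}

\subsection{Two local models}

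Let $t$ be a coordinate on a circle, $x\in\R^k$ and $y\in\R^{3-k}$. The {\em model of index $k$} is
\begin{align}
g=-dt^2+|dx+x\,dt|^2+|dy-y\,dt|^2,\qquad V=\partial_t-x\cdot\partial_x+y\cdot\partial_y .\label{model}
\end{align}
The fields $V,\partial_{x_i},\partial_{y_j}$ are orthonormal. Their only nonzero covariant derivatives along one another are
\begin{align}
\nabla_{\partial_{x_i}}V=-\partial_{x_i},\quad\nabla_{\partial_{x_i}}\partial_{x_i}=-V,\quad
\nabla_{\partial_{y_j}}V=\partial_{y_j},\quad\nabla_{\partial_{y_j}}\partial_{y_j}=V.\label{conn}
\end{align}
Reversing the time orientation turns the model of index $k$ into that of index $3-k$.

Consider a {\em block} $B=\{|x|\leq R_1,\ |y|\leq R_2\}$ with $R_1,R_2>1$. The face $|y|=R_2$ is an exit. We call the face $|x|=R_1$ the {\em entrance}; it is empty if $k=0$.

\begin{prop}\label{block}
If $k\leq1$ and $T$ vanishes on the entrance of $B$, then $T=0$ on $B$.
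\end{prop}

\begin{proof}
If $k=0$, then \eqref{conn} and tracelessness give $K_V=\sum_jT(\partial_{y_j},\partial_{y_j})=T(V,V)$. The claim follows from \eqref{flux}.

Let $k=1$. We have $g^{-1}(dx,dx)=1-x^2$ and $Vx=-x$. So the two domains $B\cap\{\pm x\geq1\}$ are admissible. Lemma \ref{propagate}, with $\varphi=-|x|$ and any $c<-1$, shows that $T=0$ for $|x|>1$. By continuity $T=0$ for $|x|=1$, and hence the slab $B\cap\{|x|\leq1\}$ is admissible.

Introduce the future null fields $L=V+\partial_x$ and $\Lb=V-\partial_x$, for which
\begin{align*}
Lx=1-x,\qquad\Lb x=-(1+x),\qquad g(L,\Lb)=-2 .
\end{align*}
Tracelessness says that $\sum_jT(\partial_{y_j},\partial_{y_j})=T(L,\Lb)$. By \eqref{conn},
\begin{align*}
K_L=-T(\partial_x,L)+T(L,\Lb)=-\tfrac12T(L,L)+\tfrac32T(L,\Lb).
\end{align*}
For a function $f(x)$ we have $\grad f=-\frac12(\Lb f)L-\frac12(Lf)\Lb$. Consequently
\begin{align*}
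K_{(1+x)^2L}=\tfrac12(1+x)^2\,T(L,L)+\bigl(\tfrac32(1+x)^2-(1-x^2)\bigr)T(L,\Lb).
\end{align*}
Add to this the identity obtained from it by the reflection $x\mapsto-x$. For the future causal field $X=(1+x)^2L+(1-x)^2\Lb$, the result is
\begin{align*}
K_X=\tfrac12(1+x)^2\,T(L,L)+\tfrac12(1-x)^2\,T(\Lb,\Lb)+(1+5x^2)\,T(L,\Lb).
\end{align*}
Each term is nonnegative, so by \eqref{flux} each vanishes on the slab. Since $2V=L+\Lb$, we obtain $T(V,V)=0$ for $|x|<1$.
\end{proof}

\subsection{Round handles}

A {\em round $k$-handle} is $S^1\times D^k\times D^{3-k}$, attached along $S^1\times\partial D^k\times D^{3-k}$. By Asimov \cite{As1}, every compact connected 4-manifold $W$ with $\chi(W)=0$ is built from the empty set by attaching finitely many round handles. Putting the field $V$ of \eqref{model} on each handle gives a non-singular vector field on $W$ which points outward along $\partial W$. Its closed orbits are the cores of the handles, and there is a function which increases along all other orbits.

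\begin{lemma}\label{flow}
Let $M$ be a 4-manifold which is either non-compact, or closed with $\chi(M)=0$. Then $M$ has a non-singular vector field $V$ with the following properties.
\begin{enumerate}
\item Its closed orbits form a locally finite family. Near each of them, $V$ has the form in \eqref{model} for some index $k$.
\item $M$ is covered by a locally finite family $\mathcal F^+$ of compact domains along whose boundaries $V$ points outward.
\item The closed orbits in each $U\in\mathcal F^+$ can be numbered $\gamma_1,\dots,\gamma_m$, with non-decreasing indices, so that some $\varphi_U\in C^\infty(U)$ equals $i$ on $\gamma_i$ and satisfies $V\varphi_U>0$ off the closed orbits.
\item Statements (2) and (3) also hold for $-V$, with a family $\mathcal F^-$. The index of an orbit for $-V$ is $3-k$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $M$ is closed, apply Asimov's theorem to $M$ and take $\mathcal F^\pm=\{M\}$.

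Otherwise we construct an exhaustion by compact domains $\emptyset=M_0\subset M_1\subset\cdots$ such that no $M\setminus\operatorname{int}M_j$ has a compact component, and each component of $W_j=M_j\setminus\operatorname{int}M_{j-1}$ has Euler characteristic zero. Given $M_{j-1}$, first choose a large $M_j$ with the first property. Each component of $W_j$ then meets $\partial M_j$. We can lower or raise its Euler characteristic by one, by adding to $M_j$ a small trivial 1-handle or 2-handle in an outer collar. This preserves the first property, and finitely many such steps achieve the second.

On $W_j$ use Asimov's field if $j$ is odd, and its negative if $j$ is even. These fit together along collars to give $V$. Setting $W_0=\emptyset$, let $\mathcal F^+$ consist of the domains $W_{j-1}\cup W_j\cup W_{j+1}$ with $j\geq2$ even, and $\mathcal F^-$ of those with $j$ odd.

In either case, perturb $V$ slightly, away from the closed orbits, so that all stable and unstable manifolds meet transversally \cite{Peixoto}. Every other orbit runs from one closed orbit to another, and there are no cycles. An orbit from index $k$ to index $k'$ lies in a transverse intersection of dimension $(4-k)+(k'+1)-4$, so $k'\geq k$. We can thus number the closed orbits in $U$ with non-decreasing indices, in such a way that connecting orbits run from lower to higher numbers.

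Extend $V$ to the double of $U$ by using $-V$ on the second copy, and continue the numbering there so that connecting orbits still run upwards. For each $i$, splitting the list of closed orbits after $\gamma_i$ defines a repeller and a dual attractor. There is a smooth function $\varphi_i$ which is 0 on the repeller, is 1 on the attractor, and has $V\varphi_i>0$ elsewhere; see \cite{Conley} and \cite[Appendix]{FKLZ}. Take $\varphi_U=1+\sum_i\varphi_i$. The same argument applies to $-V$.
\end{proof}

\subsection{Construction of the metric}

\begin{theorem}\label{four-thm}
Let $M$ be a 4-manifold which admits a Lorentzian metric. Then it admits one for which every Yang--Mills connection with compact structure group is flat.
\end{theorem}

\begin{proof}
Take $V$ from Lemma \ref{flow}. Choose a 1-form $\theta$ with $\theta(V)=1$, and a positive semi-definite symmetric tensor $\kappa$ with kernel $\R V$. Near each closed orbit we require $\theta=dt$ and $\kappa=|dx+x\,dt|^2+|dy-y\,dt|^2$. The metric will be
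\begin{align*}
g=-\theta^2+N^2\kappa
\end{align*}
for a large positive function $N$. A covector $\nu$ with $\nu(V)\neq0$ is timelike once $N$ is large enough. Where $N$ is constant near a closed orbit, $g$ is the model \eqref{model} in the coordinates $(t,Nx,Ny)$.

Around each closed orbit $\gamma$ choose a small set $B_\gamma=\{|x|\leq\varepsilon_1,\ |y|\leq\varepsilon_2\}$. These sets are to be disjoint, locally finite, and contained in each of the finitely many domains of $\mathcal F^\pm$ containing $\gamma$. If $\gamma$ has index 1 and lies in $U\in\mathcal F^+$, then $\varphi_U<\varphi_U(\gamma)$ on $\{y=0,\ x\neq0\}$. Taking $\varepsilon_2$ much smaller than $\varepsilon_1$, we arrange that
\begin{align}
\varphi_U<\varphi_U(\gamma)-\eta_U\quad\text{on the entrance of }B_\gamma,\label{entr}
\end{align}
for some $\eta_U\in(0,\frac12)$. For orbits of index 2 do the same with $-V$ and $\mathcal F^-$. Next choose open neighbourhoods $O_\gamma\subset B_\gamma$ of the orbits, such that $|\varphi_U-\varphi_U(\gamma)|<\eta_U$ on $O_\gamma$ whenever $\gamma\subset U\in\mathcal F^\pm$.

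Finally, choose $N$ constant on each $B_\gamma$ and so large that:
\begin{itemize}
\item $N\varepsilon_1>1$ and $N\varepsilon_2>1$ on each $B_\gamma$, so that $B_\gamma$ is a block;
\item the conormal of $\partial U$ is timelike for each $U\in\mathcal F^\pm$;
\item $d\varphi_U$ is timelike on $U\setminus\bigcup_{\gamma\subset U}O_\gamma$ for each $U\in\mathcal F^\pm$.
\end{itemize}
These are lower bounds for $N$ on a locally finite family of compact sets, so they can be met.

Let $T$ be the stress-energy tensor of a Yang--Mills connection for $g$, and let $U\in\mathcal F^+$. This domain is admissible. We show by induction on $i$ that $T=0$ on $B_{\gamma_i}$ whenever $\gamma_i$ has index at most 1. All earlier orbits also have index at most 1, so by induction $\supp T$ misses $O_{\gamma_j}$ for $j<i$. The set $\{\varphi_U\leq i-\eta_U\}$ misses $O_{\gamma_j}$ for $j\geq i$. Lemma \ref{propagate} therefore gives $T=0$ on $\{\varphi_U<i-\eta_U\}$. By \eqref{entr} this set contains the entrance of $B_{\gamma_i}$, and Proposition \ref{block} completes the inductive step.

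Thus $T=0$ on all blocks of index 0 or 1. Reversing the time orientation and using $\mathcal F^-$, we find that $T=0$ on all blocks of index 3 or 2. Now $\supp T$ misses every $O_\gamma$. A last application of Lemma \ref{propagate}, with $c>\max\varphi_U$, gives $T=0$ on each $U\in\mathcal F^+$. Hence $F=0$ on $M$.
\end{proof}

The proof used only the listed properties of $T$. So for the same metric, every closed and coclosed real 2-form vanishes, whatever its cohomology class.

\section{Locally homogeneous spaces}

A closed homogeneous pseudo-Riemannian manifold is never escaping, since the conserved momenta of its Killing fields bound $|\xi|$ along each geodesic (cf.\ \cite{Marsden}). Locally homogeneous spaces can behave quite differently.

\begin{example}\label{sol}
Let $n\geq3$ and $1\leq u\leq n-2$, and take a totally real number field of degree $n-1$. By Dirichlet's theorem, the logarithmic embeddings of its totally positive units form a lattice in the hyperplane $\sum\lambda_j=0$ of $\R^{n-1}$. Hence there is a unit whose conjugates are $e^{\lambda_1},\dots,e^{\lambda_{n-1}}$, with $\lambda_j>0$ for $j\leq u$ and $\lambda_j<0$ for $j>u$.

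Embed the ring of integers as a lattice in $\R^{n-1}$. Let $M$ be the quotient of $\R\times\R^{n-1}$ by this lattice and by the map $(t,z_j)\mapsto(t+1,e^{-\lambda_j}z_j)$. The forms $\theta_0=dt$ and $\theta_j=e^{\lambda_jt}dz_j$ are left-invariant on a solvable group, and they descend to the closed manifold $M$. Put $\lambda_0=0$ and
\begin{align*}
g_0=\sum_{a=0}^{n-1}\epsilon_a\theta_a^2,\qquad\epsilon_a=-1\text{ for }1\leq a\leq u,\quad\epsilon_a=1\text{ otherwise}.
\end{align*}
Let $(\tau,\zeta_j)$ be the momenta dual to $(t,z_j)$. Then
\begin{align*}
\Ham_p(-\tau)=\partial_tp=2\sum_{j\geq1}|\lambda_j|\,e^{-2\lambda_jt}\zeta_j^2,
\end{align*}
which is positive on $\Sigma$. So $g_0$ is escaping. Up to the overall sign of the metric, these examples cover all indefinite signatures with $n\geq3$, including $(2,2)$.
\end{example}

\begin{example}\label{sol3}
Take $n=3$ in Example \ref{sol}. The invariant form $\theta_1\wedge\theta_2=dz_1\wedge dz_2$ is closed, and its Hodge dual is $\pm dt$. It has nonzero integral over the torus fibre and $b_2(M)=1$, so a multiple of it is the curvature of a connection on a circle bundle. This non-flat Yang--Mills connection is of the kind produced by symmetry reduction. By Theorem \ref{generic-thm}, a generic small perturbation of the metric removes it, along with all other non-flat solutions. The example also shows that Theorem \ref{generic-thm} cannot hold for every escaping metric.
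\end{example}

In the Lorentzian examples of higher dimension there are no exceptional metrics.

\begin{theorem}\label{stable-thm}
Let $(M,g_0)$ be as in Example \ref{sol}, with $u=1$ and $n\geq4$. For every metric $g$ sufficiently $C^1$-close to $g_0$, every Yang--Mills connection with compact structure group is flat.
\end{theorem}

\begin{proof}
The tensor \eqref{stress} is divergence-free in every dimension, so $\int_MK_X=0$ for $X=\partial_t$. For $g_0$ we have $\frac12\mathcal L_Xg_0=\sum\epsilon_a\lambda_a\theta_a^2$. Using $\sum\lambda_a=0$, we find in the coframe $\theta_a$ that
\begin{align*}
K_X=\sum_{a<b}\epsilon_a\epsilon_b(\lambda_a+\lambda_b)\,|F_{ab}|^2 .
\end{align*}
If neither index is 1, then $\epsilon_a\epsilon_b=1$ and $\lambda_a+\lambda_b<0$. If the indices are 1 and $b$, then $\epsilon_1\epsilon_b=-1$. Moreover $\lambda_1+\lambda_b>0$, because $-\lambda_1$ is the sum of $n-2\geq2$ negative exponents.

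So $K_X$ is a negative-definite quadratic form in $F$. Its coefficients depend continuously on the 1-jet of the metric, and not on the structure group. It therefore remains negative-definite for $g$ near $g_0$, and $F=0$.
\end{proof}

\section{Conclusions}

Over a pseudo-Riemannian manifold, no topological hypothesis on a non-flat bundle can by itself guarantee a Yang--Mills connection for all Lorentzian metrics, at least over closed manifolds of dimension $n\geq4$ and over all 4-manifolds. Solutions obtained by symmetry reduction need not survive when the symmetry is broken (Example \ref{sol3}). The Lorentzian metrics of Theorems \ref{closed-thm} and \ref{four-thm} have closed timelike curves, and our arguments say nothing about Riemannian metrics. We leave the following questions open.
\begin{enumerate}
\item Is the absence of non-flat Yang--Mills connections generic among {\em all} Lorentzian metrics on a closed manifold? We have proved this only within the open set of escaping metrics.
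\item Does every closed manifold with $\chi(M)=0$ and $n\geq4$ have an open set of Lorentzian metrics, {\em all} of whose members carry only flat solutions, as in Theorem \ref{stable-thm}?
\item Which closed manifolds admit escaping metrics of signature $(2,2)$, or of other non-Lorentzian signatures?
\item Does Theorem \ref{four-thm} hold for non-compact manifolds of dimension $n\geq5$?
\end{enumerate}

\end{document}
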